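# Learning What's Going On When Every Item Has Its Own Priority

Claude

*Autonomous unpublished manuscript*

## Abstract

Subsets of $n$ buyers repeatedly arrive and are allocated some of $m$ items. The buyers' preferences and the seller's priorities are hidden, and a learner must predict each allocation from the earlier ones. Blum, Mansour and Morgenstern gave efficient mistake-bound learners for a seller who serves buyers in a single fixed order, and asked about other mechanisms and other observation models. We let every item have its own priority order and settle polynomial-time learnability for the two standard mechanisms of that setting.

Deferred acceptance can be learned deterministically, in polynomial time, with $O(n^2m^2)$ mistakes. This holds for many-to-many markets with matroid constraints. Polynomial bounds persist when prices vary, or when the learner inspects only one random buyer and one random item per round. Top trading cycles cannot be learned efficiently if one-way functions exist, even when all preferences are known and only one item is contested. We also give a negative answer, under standard hardness assumptions, to their open question on single-minded buyers with multiple copies of items.

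## 1 Introduction

Every morning some of a city's substitute teachers report for work, and an hour later each has been sent to a school or sent home. The teachers rank the schools, each school ranks the teachers, and a clearinghouse turns these rankings into an assignment. An outsider sees only who reported and who went where. Can she learn to predict tomorrow's assignment? A web publisher's competitor faces the same problem if each slot on the page ranks advertisers by its own undisclosed rule.

Blum, Mansour and Morgenstern [4] introduced this prediction problem. They studied *ordered arrival mechanisms*, in which all items share one priority order and buyers choose in turn. When priorities differ across items, the standard mechanisms are *deferred acceptance* (DA) [10] and *top trading cycles* (TTC) [1]. Both reduce to ordered arrival when the priorities coincide. We show that DA remains learnable and TTC does not.

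The learners of [4] find the first mispredicted buyer in a conjectured order and hold her responsible. Under DA there need be no such order, and a buyer who receives nothing can change the whole outcome. Here is a standard example (see [18]). Buyer $a$ prefers item 1 to item 2, buyer $b$ prefers the reverse, and buyer $c$ wants only item 1. Item 1 has priority $b\succ c\succ a$, and item 2 has priority $a\succ b\succ c$. Without $c$, both $a$ and $b$ get their first choices. With $c$ present, $c$ displaces $a$, who displaces $b$, who displaces $c$. Both now get their second choices, and the allocation does not show who started the chain.

Our method is easiest to see with unit-demand buyers and one copy of each item. Suppose buyer $b$ receives item $g$ while item $j$ goes to buyer $i$. The outcome is stable, so either $b$ prefers $g$ to $j$, or $j$ ranks $i$ above $b$. We cannot tell which, and we do not try. We just record $g$ as an *excuse* for $b$ to leave $j$ to $i$. Receiving nothing can be an excuse too.

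To predict, we list all buyer–item pairs ever seen matched. We then repeatedly delete a pair $(i,j)$ if some buyer who is present has no excuse left, on her own list, for leaving $j$ to $i$. If today's allocation contains no new pair and no new excuse, none of its pairs is deleted.

Conversely, suppose that in the hidden run of DA, item $j$ rejects $i$ in favor of $b$. Then the priority half of the disjunction is false, so every recorded excuse is an item that $b$ prefers to $j$. All those items have already rejected $b$, and by induction we have deleted them from her list. So we delete $(i,j)$ too.

Thus we reproduce every rejection of a run that we cannot see, and each buyer's true item is the best one left on her list. If we pick a different one, we learn one of her preferences.

### 1.1 Our Results

Table 1 summarizes the results. The main one is the first row. All upper bounds are achieved in polynomial time per round, and all lower bounds apply to learners with arbitrary hypotheses.

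| Mechanism | Buyers | Observation | Result |
|---|---|---|---|
| DA | unit-demand, additive, or any known matroid | allocation | $3n^2m^2$ mistakes |
| DA | same | one random buyer and item | $3n^3m^3$ expected mistakes |
| DA, variable prices | same | allocation | $O(n^4m^6\log^2 V)$ mistakes |
| Maximum-weight stable matching | unit-demand | allocation | $O(n^2m^2\log(nmW))$ mistakes |
| TTC | one known acceptable item each | allocation | as hard as learning circuits |
| Ordered arrival | unit-demand | winners | as hard as learning automata |
| Ordered arrival, multiple copies | single-minded | winners | as hard as learning DNF |

*Table 1. $V$ bounds the values and prices, and $W$ bounds the hidden weights.*

The general DA bound has the same order as the first bound in [4] for unit-demand buyers with a common priority, although they improve that case to $O(n^2m\log m)$. The last row answers the question left open in their section on multiple copies.

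### 1.2 Related Work

The closest work is [4]. We know of no earlier efficient learner for DA in this model. Work on learning stable matchings mostly lets the learner propose matchings and observe blocking pairs [3, 7] or noisy rewards [21]. Our learner is passive and must predict the particular matching the mechanism selects.

Revealed-preference theory asks whether given matchings are all stable under some preferences [6]. Kalyanaraman and Umans [16] proved that this is NP-complete. Our learner never constructs preferences that explain its data. Gonczarowski and Thomas [13] separate DA from TTC by the number of bits needed for several descriptive tasks. Our separation is computational.

Recording excuses is Valiant's elimination algorithm for 2-CNF [25]. Reasoning from learned clauses without an explicit model follows Khardon and Roth [19] and Juba [15]. For *known* preferences, Gent et al. [11] showed that constraint propagation reproduces the deletions of DA. The new point here is that propagation on unresolved, learned clauses is enough. The matroid model is Fleiner's [9].

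Our hardness proofs use the cryptographic approach of Kearns and Valiant [17]. Their gadgets are related to greedy paths [2] and to displacement chains in stable matching [23]. The additional requirement in learning is that the observation must conceal the intermediate computation.

## 2 Model and Preliminaries

Let $B$ be a set of $n$ buyers and $I$ a set of $m$ items. Buyer $i$ has a hidden strict order $>_i$ on $I\cup\{\bot\}$, and item $j$ has a hidden strict priority $\succ_j$ on $B\cup\{\bot\}$. An element ranked above $\bot$ is *acceptable*. For $A\subseteq B\times I$, write $A_i=\{j:(i,j)\in A\}$ and $A^j=\{i:(i,j)\in A\}$.

In each round an adversary presents a set $E\subseteq B\times I$ of available pairs. The arrival of a set $S$ of buyers is the case $E=S\times I$. The learner predicts the allocation $X\subseteq E$ and then observes it. Any incorrect prediction counts as one **mistake**. A learner is **efficient** if its time per round and its total number of mistakes (in expectation, if it is randomized) are polynomially bounded.

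Each buyer has a known matroid on $I$ describing the bundles she can use, and each item has a known matroid on $B$ describing the sets of buyers it can serve. Unit-demand buyers have uniform matroids of rank one, and additive buyers have free matroids. An item with $k$ copies has the uniform matroid of rank $k$. We assume independence can be tested in polynomial time.

Fix a buyer or an item, with its order $>$ and its matroid. A set $Y$ **dominates** $a$ if
$$\bot>a\qquad\text{or}\qquad a\in\operatorname{span}\{b\in Y:b>a\}.$$
The choice $C(Y)$ consists of the elements of $Y$ that $Y$ does not dominate. This is the output of the matroid greedy algorithm. For independent $Y$ and $a\notin Y$, define the elements that $a$ could displace:
$$D(Y,a)=\begin{cases}\{\bot\}&\text{if }Y+a\text{ is independent},\\ \text{the unique circuit of }Y+a\text{, with }a\text{ removed}&\text{otherwise.}\end{cases}$$
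We use two standard properties of the greedy algorithm.

* **(G1)** $C(Y)$ is independent, consists of acceptable elements, and dominates the same elements as $Y$.
* **(G2)** An independent set $Y$ of acceptable elements dominates $a\notin Y$ if and only if every element of $D(Y,a)$ ranks above $a$.

Subscripts indicate whose order and matroid are meant.

**Deferred acceptance.** Let $A(0)$ be the pairs in $E$ that are acceptable to their buyer. At step $r$, buyer $i$ applies to the items in $C_i(A(r)_i)$. Item $j$ holds $C_j$ of its applicants and rejects the others. Removing the rejected pairs gives $A(r+1)$. When a step has no rejection, its applications form the allocation $X$. Writing $A^*$ for the final set, we have
$$X_i=C_i(A^*_i).\tag{1}$$

The allocation is **stable**. That is, its pairs are acceptable to both sides, all sets $X_i$ and $X^j$ are independent, and
$$\text{for each }(i,j)\in E\setminus X,\quad X_i\text{ dominates }j\ \text{ or }\ X^j\text{ dominates }i.\tag{2}$$
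To see (2), first suppose $j$ never rejected $i$. Then $j$ is unacceptable to $i$ or lies in $A_i^*\setminus X_i$, and (1) and (G1) show that $X_i$ dominates $j$. Otherwise the applicants at some step dominated $i$. By (G1), so did the applicants who were held. Held buyers apply again, since shrinking $A(r)$ cannot make an item dominated. By induction, $X^j$ dominates $i$.

## 3 Deferred Acceptance

The learner maintains a set $F$ of **facts**. For $i\in B$, $j\in I$, $g\in(I\cup\{\bot\})\setminus\{j\}$ and $h\in(B\cup\{\bot\})\setminus\{i\}$, the possible facts are:

* $\mathsf{ok}(i,j)$: buyer $i$ and item $j$ are acceptable to each other;
* $\mathsf{or}(i,j,g,h)$: $g>_i j$ or $h\succ_j i$;
* $\mathsf{pref}(i,j,g)$: $g>_i j$.

There are $nm+n^2m^2+nm^2\le 3n^2m^2$ of them. The **excuses** of buyer $b$ for leaving item $j$ to buyer $i\ne b$ are
$$\operatorname{Ex}(b,j,i)=\{g:\ \mathsf{or}(b,j,g,i)\in F\ \text{ or }\ \mathsf{or}(b,j,g,\bot)\in F\}.$$
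Given a list $L\subseteq E$, a buyer $b\neq i$ with $(b,j)\in E$ **threatens** $(i,j)$ if
$$\bot\notin\operatorname{Ex}(b,j,i)\qquad\text{and}\qquad j\notin\operatorname{span}_b\big(\operatorname{Ex}(b,j,i)\cap L_b\big).$$

> **Algorithm Predict$(F,E)$**
>
> 1. Set $L=\{(i,j)\in E:\mathsf{ok}(i,j)\in F\}$.
> 2. While some $(i,j)\in L$ has $i\in\operatorname{span}_j\{b: b\text{ threatens }(i,j)\}$, delete that pair from $L$.
> 3. Output $\widehat X$, where $\widehat X_i$ consists of the items $j\in L_i$ with $j\notin\operatorname{span}_i\{g\in L_i:\mathsf{pref}(i,j,g)\in F\}$.

An incorrect prediction need not be a feasible allocation. Once $X$ is observed, we say that the round **certifies** the following facts, where $L$ is the final list:

* $\mathsf{ok}(i,j)$, for $(i,j)\in X$;
* $\mathsf{or}(i,j,g,h)$, for $(i,j)\in E\setminus X$, $g\in D_i(X_i,j)$ and $h\in D_j(X^j,i)$;
* $\mathsf{pref}(i,j,g)$, for $(i,j)\in L\setminus X$ and $g\in D_i(X_i,j)$.

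Certified $\mathsf{ok}$ and $\mathsf{or}$ facts are always true, by stability and (G2).

> **Algorithm LearnDA**
>
> Start with $F=\emptyset$. In each round, output Predict$(F,E)$, observe $X$, and add all certified facts to $F$.

**Theorem 3.1.** *LearnDA predicts the deferred acceptance allocation in polynomial time per round and makes at most $3n^2m^2$ mistakes.*

We first show that Predict deletes enough, and then that it does not delete too much.

**Lemma 3.2.** *Suppose all $\mathsf{ok}$ and $\mathsf{or}$ facts in $F$ are true. Then the final list satisfies $L\subseteq A^*$, and every certified $\mathsf{pref}$ fact is true.*

*Proof.* Keep the final list $L$ fixed. We prove $L\subseteq A(r)$ by induction on $r$. The pairs of $L$ are acceptable to both sides, so $L\subseteq A(0)$.

Suppose $L\subseteq A(r)$, but some $(i,j)\in L$ is rejected at step $r$. Let $T$ be the set of applicants to $j$ at that step whom $j$ ranks above $i$. Since $i$ is acceptable to $j$, the rejection means that $i\in\operatorname{span}_j(T)$.

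Take any $b\in T$. We have $b\succ_j i\succ_j\bot$, so both $i\succ_j b$ and $\bot\succ_j b$ are false. The $\mathsf{or}$ facts in $F$ are true, so every $g\in\operatorname{Ex}(b,j,i)$ satisfies $g>_b j$. Since $b$ applies to $j$, we have $j>_b\bot$, and hence $\bot\notin\operatorname{Ex}(b,j,i)$. Moreover,
$$\operatorname{Ex}(b,j,i)\cap L_b\ \subseteq\ \{g\in A(r)_b: g>_b j\}.$$
The set on the right does not span $j$, because $j\in C_b(A(r)_b)$. Thus $b$ threatens $(i,j)$.

So the buyers threatening $(i,j)$ span $i$. This contradicts the termination of step 2, and proves $L\subseteq A^*$.

Finally, let $(i,j)\in L\setminus X$. Then $j\in A_i^*\setminus X_i$, so $X_i$ dominates $j$ by (1) and (G1). By (G2), every $g\in D_i(X_i,j)$ satisfies $g>_i j$. ∎

**Lemma 3.3.** *If $F$ contains all $\mathsf{ok}$ and $\mathsf{or}$ facts certified by the round, then $X\subseteq L$.*

*Proof.* The inclusion holds after step 1. Suppose $(i,j)$ is the first pair of $X$ to be deleted, and consider the list just before that deletion.

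The buyers threatening $(i,j)$ span $i$, whereas $X^j-i$ does not. Hence some threatening buyer $b$ lies outside $\operatorname{span}_j(X^j-i)$. Since $b\ne i$, it follows that $b\notin X^j$. Either $X^j+b$ is independent, or its circuit contains $i$. So $D_j(X^j,b)$ contains $\bot$ or $i$.

The certified facts for the pair $(b,j)\in E\setminus X$ therefore give
$$D_b(X_b,j)\subseteq\operatorname{Ex}(b,j,i).$$
If $D_b(X_b,j)=\{\bot\}$, then $\bot$ is an excuse. Otherwise $D_b(X_b,j)$ is a subset of $X_b\subseteq L_b$ that spans $j$. In neither case does $b$ threaten $(i,j)$, a contradiction. ∎

**Lemma 3.4.** *If every fact in $F$ is true and $F$ contains every fact certified by the round, then $\widehat X=X$.*

*Proof.* The previous lemmas give $X\subseteq L\subseteq A^*$.

Let $j\in X_i$. By (1), the items of $A_i^*$ that $i$ prefers to $j$ do not span $j$. The set tested in step 3 is a subset of those items, so $j\in\widehat X_i$.

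Now let $j\in L_i\setminus X_i$. This item is acceptable and is dominated by $X_i$, so $X_i+j$ is dependent. Thus $D_i(X_i,j)\subseteq X_i\subseteq L_i$ spans $j$. The corresponding $\mathsf{pref}$ facts are in $F$, so $j\notin\widehat X_i$. ∎

*Proof of Theorem 3.1.* By induction and Lemma 3.2, $F$ contains only true facts. By Lemma 3.4, each mistake adds a new fact, and there are at most $3n^2m^2$ facts. Predict makes at most $nm$ deletions, each found with polynomially many independence tests. ∎

The model treats the two sides symmetrically, so the theorem also covers DA with the items proposing.

### 3.1 Unknown supply and partial observations

**Corollary 3.5.** *If item $j$ has an unknown number $k_j$ of copies, the mistake bound increases by at most $nm$.*

*Proof.* Use the uniform matroid of rank $\hat k_j$, where $\hat k_j\le k_j$ is the largest value of $|X^j|$ seen so far, initially zero. Update $\hat k_j$ before recording facts. Such updates occur in at most $nm$ rounds.

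The set $D_j(X^j,i)$ differs from its true value only when $|X^j|=\hat k_j<k_j$. In that case $X^j$ truly dominates $i$ only if $\bot\succ_j i$, and then every member of $X^j$ also ranks above $i$. So the certified $\mathsf{or}$ facts remain true.

Lemma 3.2 still holds, because lowering the rank only enlarges spans. Lemma 3.3 needs only that $X^j$ is independent in the matroid being used, which holds in every round without an update. Lemma 3.4 follows in those rounds as before. ∎

Return now to known matroids. Each fact can be certified by looking at one buyer and one item, so most of the allocation can stay hidden.

**Corollary 3.6.** *Suppose that after each prediction a pair $(i,j)\in B\times I$ is drawn uniformly at random, and the learner sees only this pair, $X_i$ and $X^j$. Then a polynomial-time learner makes at most $3n^3m^3$ mistakes in expectation, where it must still predict the entire allocation.*

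*Proof.* Record the certified facts whose first two arguments are $(i,j)$. They are determined by $X_i$, $X^j$, $E$ and $L$, and are true by the same induction as before. On each mistake some certified fact is missing from $F$, so $F$ grows with conditional probability at least $1/(nm)$. ∎

### 3.2 Other stable mechanisms

For one-to-one markets, the seller need not run DA at all. Suppose she has hidden integer weights $w_{ij}\in[-W,W]$ and selects the stable matching of maximum total weight, which we assume is unique in each round. Minimizing the sum of both sides' ranks, with lexicographic tie-breaking, is one example.

We use Rothblum's theorem [24]. A fractional matching $x$ supported on mutually acceptable pairs of $E$ is a convex combination of stable matchings if and only if every such pair $(i,j)$ satisfies
$$x_{ij}+\sum_{g>_i j}x_{ig}+\sum_{h\succ_j i}x_{hj}\ \ge\ 1.\tag{3}$$
The learner cannot write down these inequalities, but it can write a linear program that implies them.

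**Theorem 3.7.** *The maximum-weight stable matching can be learned in polynomial time with $O(n^2m^2\log(nmW))$ mistakes.*

*Proof.* Record certified $\mathsf{ok}$ and $\mathsf{or}$ facts as before. Let $x$ range over fractional matchings on the pairs of $E$ with a recorded $\mathsf{ok}$ fact. Write $x_{i\bot}$ and $x_{\bot j}$ for the unmatched mass. For each $(i,j)\in E$, introduce a variable $y^{ij}_{gh}\ge0$ for every recorded fact $\mathsf{or}(i,j,g,h)$, and require
$$\sum_h y^{ij}_{gh}=x_{ig}\quad(g\ne j),\qquad \sum_g y^{ij}_{gh}=x_{hj}\quad(h\ne i).$$
The variables $y^{ij}$ have total mass $1-x_{ij}$, and each has $g>_i j$ or $h\succ_j i$. Thus (3) holds, and every feasible $x$ is a convex combination of truly stable matchings. Also, $X$ is feasible whenever the round certifies no new fact.

As in [22], we run the ellipsoid method on the unknown $w\in\mathbb R^{nm}$, with current center $\hat w$. Compute a feasible $\hat x$ maximizing $\hat w\cdot x$. Predict $\hat x$ if it exists and is integral, and predict arbitrarily otherwise.

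Consider a mistake that certifies no new fact, and identify $X$ with its incidence vector. Write $\hat x=\alpha X+(1-\alpha)x'$, where $\alpha<1$ and $x'$ is a convex combination of other stable matchings. Then
$$w\cdot(X-\hat x)\ge1-\alpha,\qquad \|X-\hat x\|_1\le 2n(1-\alpha),\qquad \hat w\cdot(X-\hat x)\le0.$$
Cut the ellipsoid through its center in direction $X-\hat x$. The cut retains every $w'$ with $\|w'-w\|_\infty<1/(2n)$.

Start from the ball of radius $(W+1)\sqrt{nm}$. Each cut multiplies the volume by $e^{-\Omega(1/(nm))}$, also in the finite-precision implementation [14]. So there are $O(n^2m^2\log(nmW))$ cuts. Every other mistake adds a fact. ∎

## 4 Variable Prices

We return to DA. Each round now comes with a visible price vector $p\in\{0,\dots,V\}^m$, where $V\ge2$. Buyer $i$ has hidden values $v_{ij}\in\{0,\dots,V\}$ and ranks items by $v_{ij}-p_j$. We set $v_{i\bot}=p_\bot=0$ and break ties in a fixed order. Priorities do not change.

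Each fact is now a threshold condition $\delta\le\theta$, where $\delta\in[-V,V]$ is visible and $\theta\in[-V-1,V]$ is a hidden integer. For $\mathsf{ok}(i,j)$ take $\delta=p_j$. For $\mathsf{or}(i,j,g,h)$ and $\mathsf{pref}(i,j,g)$ take $\delta=p_g-p_j$.

Believing only what has been observed could cost about $V$ mistakes per fact. To get a logarithmic dependence, the learner must overestimate thresholds and recover without knowing which estimate was wrong. This is the problem of learning a box online, studied by Chen and Maass [5]. We give a short procedure suited to our feedback.

> **Algorithm Thresholds**
>
> For each fact keep a lower bound $\ell=-V-1$ and a step $s=1$. *Believe* the fact when $\delta<\ell+s$. There are two kinds of report.
>
> * **Raise:** a specified fact, not believed at the current $\delta$, is true. For that fact, set $\ell\leftarrow\delta$ and $s\leftarrow 2s$.
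> * **Alarm:** some fact believed since the previous alarm (or since the start) was false. For all facts, set $s\leftarrow\max\{1,s/2\}$.

**Lemma 4.1.** *With $N$ facts and truthful reports, there are $O(N\log V)$ alarms and $O(N^2\log V)$ raises.*

*Proof.* For each fact put $\gamma=\theta-\ell+1\in[1,2V+2]$, and define, with logarithms to base two,
$$\Psi=5\log\gamma+\max\{0,\log(2s/\gamma)\}.$$
This is nonnegative and initially $O(\log V)$.

A raise changes $\gamma$ to some $\gamma'\le\gamma-s$ and doubles $s$. If $4s\le\gamma'$, the second term is zero afterwards, so $\Psi$ does not increase. Otherwise $\gamma/\gamma'>5/4$, and $\Psi$ changes by at most $1-4\log(\gamma/\gamma')<0$.

An alarm increases no potential. Between alarms, $\ell+s$ never decreases. So the fact responsible for a truthful alarm still has $\ell+s-1>\theta$, that is, $s>\gamma$. Its potential drops by one. This bounds the number of alarms.

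For each fact, $\log s$ stays between $0$ and $O(\log V)$. It rises by one with each raise and falls by at most one with each alarm. This bounds the number of raises. ∎

**Theorem 4.2.** *With variable prices, deferred acceptance can be learned in polynomial time with $O(n^4m^6\log^2V)$ mistakes.*

*Proof.* Run an *outer* copy of Thresholds for the $\mathsf{ok}$ and $\mathsf{or}$ facts, and an *inner* copy for the $\mathsf{pref}$ facts. Let $Q=O(n^2m^4\log V)$ be the bound from Lemma 4.1 on the total number of truthful reports to the inner copy.

In each round, call Predict on the facts believed at the current prices. After a mistake, take the first applicable action:

1. If a certified $\mathsf{ok}$ or $\mathsf{or}$ fact is not believed, raise it in the outer copy.
2. If a certified $\mathsf{pref}$ fact is not believed, raise it in the inner copy.
3. Send an alarm to the inner copy.

Whenever the inner copy has received $Q+1$ reports, restart it and send an alarm to the outer copy.

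Outer raises are always truthful. Consider a round in which all outer beliefs are true. An inner raise in that round is truthful by Lemma 3.2. An inner alarm is truthful by Lemma 3.4, since all certified facts were believed and the prediction was still wrong.

So if the inner copy receives $Q+1$ reports, an outer belief was false in some round since the last restart. Every outer alarm is therefore truthful. By Lemma 4.1, the number of mistakes is at most
$$O(n^4m^4\log V)+O(n^2m^2\log V)\,(Q+1)=O(n^4m^6\log^2V).\qquad∎$$

## 5 Top Trading Cycles

In this section buyers are unit-demand, each item has one copy, and every buyer is acceptable to every item. Under TTC, each remaining buyer points to her favorite remaining acceptable item, and leaves if there is none. Each remaining item points to its highest-priority remaining buyer. A cycle is then *cleared*: its buyers leave with the items they point to. This repeats until no buyer remains.

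Distinct cycles are disjoint, and clearing one leaves the others intact. Hence the outcome does not depend on the order of clearing, and we may choose that order in the analysis.

The allocation says what every buyer received, but not which cycle she was on. We hide a computation in the cycles. Consider circuits with nodes $1,\dots,K$ in topological order. The first $N<K$ nodes are inputs, the others are two-input NOR gates, and node $K$ is the output.

**Theorem 5.1.** *For all $N<K$, one can construct in polynomial time a market with at most $3K+1$ buyers, a public master list of the buyers, and a map $x\mapsto S(x)$ from $\{0,1\}^N$ to sets of buyers, with the following properties.*

1. *Each buyer finds exactly one item acceptable, and that item is publicly known. Two buyers $r$ and $z_K$ want the same item. All other demands are distinct from it and from each other.*
2. *For every circuit $\Gamma$ as above, there are priorities under which TTC on $S(x)$ gives the contested item to $r$ if $\Gamma(x)=1$ and to $z_K$ otherwise. Every other arriving buyer gets her item.*
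3. *Each of these priorities is the master list with at most two buyers moved to the front.*

*Proof.* Each node $k$ has a buyer $z_k$, called its *stopper*, and buyers called its *in-wires*: one for an input and two for a gate. There is one more buyer, $r$. Everyone except $r$ wants her own private item, and $r$ wants the item of $z_K$.

All buyers arrive, except that the in-wire of input $k$ arrives only if $x_k=0$. The master list is
$$\text{in-wires of }1,\ z_1,\ \text{in-wires of }2,\ z_2,\ \dots,\ \text{in-wires of }K,\ r,\ z_K.$$
None of this depends on $\Gamma$.

The circuit specifies which node feeds each in-wire of each gate. Define the *chain* of node $h$ to be the wires fed by $h$, in **reverse** master-list order, followed by $z_h$. Every successor in a chain thus comes earlier in the master list. The priorities are as follows.

* The item of an in-wire $w$ of node $k$ ranks first the successor of $w$ in the chain containing $w$, if $k$ is a gate. It ranks next the first buyer in the chain of $k$. It then follows the master list.
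* The item of a stopper follows the master list.

We clear cycles in stages $k=1,\dots,K$, maintaining these invariants at the start of stage $k$:

* (a) Every arriving buyer listed before the in-wires of $k$ has left with her own item.
* (b) A wire fed by a node $h<k$ into a node numbered at least $k$ is present if and only if $h$ has value 1.
* (c) The chains of nodes $k,\dots,K$ are intact.

They hold initially. By (b), or by the arrival rule if $k$ is an input, node $k$ has value 1 exactly when none of its in-wires is present.

Process the present in-wires of $k$ in master-list order. The current one, $w$, is the first remaining buyer in that list. In particular, her chain successor, if she has one, has left.

If the chain of $k$ is intact, the item of $w$ points to its first buyer. That buyer points to her own item, which points to the next buyer in the chain, and so on down to $z_k$. The item of $z_k$ follows the master list and so points to $w$. We clear this cycle, removing $w$ and the entire chain. If the chain has already left, the item of $w$ points to $w$, and we clear that cycle alone. Either way, each departing buyer takes her own item.

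After this, the chain of $k$ is intact if $k$ has value 1, and is gone otherwise. If it is intact and $k<K$, then $z_k$ is first in the master list and leaves alone with her item. The invariants now hold for stage $k+1$.

The chain of $K$ consists only of $z_K$. If $\Gamma(x)=0$, she has left with the contested item. If $\Gamma(x)=1$, the item is still present and $r$ is first in the master list, so $r$ takes it. ∎

**Corollary 5.2.** *If one-way functions exist, there is no efficient learner for TTC, even under the restrictions of Theorem 5.1.*

*Proof.* One-way functions imply pseudorandom functions $f:\{0,1\}^N\to\{0,1\}$ computable by circuits of size $\operatorname{poly}(N)$ [8, 12]. Convert these circuits to NOR gates and pad them to a common size $K$.

Suppose a polynomial-time learner makes at most $q=\operatorname{poly}(N)$ mistakes in expectation on the resulting markets. Present $S(x)$ for $4q$ distinct inputs $x$. By Theorem 5.1, the entire allocation can be computed from $x$ and one oracle query for $f(x)$, and the allocation determines $f(x)$. Enforce the learner's time bound, counting a timeout as a mistake.

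For pseudorandom $f$, the learner errs in a uniformly chosen round with probability at most $1/4$. For truly random $f$, this probability is at least $1/2$. This distinguishes the two cases. ∎

## 6 Observing Only the Winners

Section 3 needs to see which items buyers receive. For single-minded buyers with one copy of each item, it suffices to see who wins [4]. We show that this weaker observation does not suffice for unit-demand buyers, or for single-minded buyers with multiple copies. Both results hold for ordered arrival with a known order. Recall that an efficient mistake-bound learner yields a polynomial-time PAC learner [20].

**Theorem 6.1.** *An efficient learner that predicts and observes only the winning set of unit-demand buyers yields an efficient learner for deterministic finite automata on inputs of length $N$.*

*Proof.* Take an automaton over $\{0,1\}$ with start state $q_0$ and transition function $\tau$. Create an item $(\ell,q)$ for each state $q$ and each $0\le\ell<N$, and two more items, *accept* and *reject*.

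The first buyer wants only $(0,q_0)$. Next come layers $\ell=1,\dots,N$ of buyers $(\ell,q,\beta)$, where $(\ell,q,\beta)$ arrives exactly when $x_\ell=\beta$. Her first choice is $(\ell-1,q)$, and her second is $(\ell,\tau(q,\beta))$. In the last layer, the second choice is instead *accept* or *reject*, according to the status of $\tau(q,\beta)$. A final buyer wants only *reject*. The first and final buyers always arrive.

By induction, when layer $\ell$ begins, exactly one item $(\ell-1,q)$ is taken, and $q$ is the state after $\ell-1$ symbols. Exactly one buyer in that layer takes her second choice, which continues the induction. Thus every arriving buyer before the last one wins, and the last one wins exactly when the automaton accepts. The winning set is determined by $x$ and its label, and it determines the label. ∎

Such automata are not efficiently learnable unless RSA can be inverted and Blum integers can be factored in polynomial time [17].

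**Theorem 6.2.** *Suppose the winning set of single-minded buyers, with $k$ copies of each item, can be learned from winning sets with time and mistakes polynomial in $n$, $m$ and $k$. Then DNF formulas can be learned efficiently.*

*Proof.* Take a DNF formula on $N$ variables with terms $T_1,\dots,T_s$, none mentioning a variable twice. Create one item per term, and give every item $k=N$ copies.

There is a buyer for each literal, who arrives when that literal is true. There are also $N$ filler buyers, who always arrive. The item for $T_j$ is demanded by the buyers for its literals and by the first $N-|T_j|$ fillers. Give each of these buyers a private item as well, so that no demand set is empty.

Exactly $N$ of these buyers demand each term item, so all who arrive win. The item for $T_j$ runs out exactly when $T_j$ is satisfied. A final buyer always arrives and demands one copy of every term item. She wins exactly when the formula is false. Again the winning set is determined by the input and its label, and it determines the label. ∎

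Polynomial-size DNF formulas are not PAC learnable in polynomial time if Goldreich's local generator is pseudorandom at every polynomial stretch, for a suitable predicate [26, Assumption 2.1]. The same holds if, for some $\beta\in(1/2,1)$, learning with errors in dimension $d$ has no $2^{O(d^\beta)}$-time distinguisher for the parameters of [27]. Under either assumption, the question on multiple copies in [4] has a negative answer.

## 7 Discussion

DA and TTC take the same hidden inputs. With one copy of each item there are at most $((m+1)!)^n((n+1)!)^m$ possibilities for those inputs, so the halving algorithm learns either mechanism with $O(nm\log(nm))$ mistakes. The difference between them is therefore entirely computational. A stable allocation certifies short statements about the hidden orders, and those statements suffice to reproduce every rejection of DA. Under TTC, the allocation can depend on an arbitrary hidden computation while revealing only its output.

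We have not determined the best mistake bound achievable in polynomial time. For DA, the gap between $O(n^2m^2)$ and the halving bound remains. We also do not settle whether the $O(nm\log m)$ bound of [4] for a common priority can be attained efficiently. Finally, our learner needs the buyers' matroids to be known. It would be interesting to identify the classes of substitutes preferences for which that knowledge is unnecessary.

## References

1. A. Abdulkadiroğlu and T. Sönmez. School choice: a mechanism design approach. *American Economic Review*, 2003.
2. R. Anderson and E. Mayr. Parallelism and the maximal path problem. *Information Processing Letters*, 1987.
3. X. Bei, N. Chen and S. Zhang. On the complexity of trial and error. *STOC*, 2013.
4. A. Blum, Y. Mansour and J. Morgenstern. Learning what's going on: reconstructing preferences and priorities from opaque transactions. arXiv:1408.6575, 2014.
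5. Z. Chen and W. Maass. On-line learning of rectangles and unions of rectangles. *Machine Learning*, 1994.
6. F. Echenique. What matchings can be stable? *Mathematics of Operations Research*, 2008.
7. E. Emamjomeh-Zadeh, Y. Gonczarowski and D. Kempe. The complexity of interactively learning a stable matching by trial and error. *EC*, 2020.
8. J. Håstad, R. Impagliazzo, L. Levin and M. Luby. A pseudorandom generator from any one-way function. *SIAM Journal on Computing*, 1999.
9. T. Fleiner. A matroid generalization of the stable matching polytope. *IPCO*, 2001.
10. D. Gale and L. Shapley. College admissions and the stability of marriage. *American Mathematical Monthly*, 1962.
11. I. Gent, R. Irving, D. Manlove, P. Prosser and B. Smith. A constraint programming approach to the stable marriage problem. *CP*, 2001.
12. O. Goldreich, S. Goldwasser and S. Micali. How to construct random functions. *JACM*, 1986.
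13. Y. Gonczarowski and C. Thomas. Structural complexities of matching mechanisms. *STOC*, 2024.
14. M. Grötschel, L. Lovász and A. Schrijver. *Geometric Algorithms and Combinatorial Optimization*. Springer, 1988.
15. B. Juba. Implicit learning of common sense for reasoning. *IJCAI*, 2013.
16. S. Kalyanaraman and C. Umans. The complexity of rationalizing matchings. *ISAAC*, 2008.
17. M. Kearns and L. Valiant. Cryptographic limitations on learning Boolean formulae and finite automata. *JACM*, 1994.
18. O. Kesten. School choice with consent. *Quarterly Journal of Economics*, 2010.
19. R. Khardon and D. Roth. Learning to reason. *JACM*, 1997.
20. N. Littlestone. From on-line to batch learning. *COLT*, 1989.
21. L. Liu, H. Mania and M. Jordan. Competing bandits in matching markets. *AISTATS*, 2020.
22. W. Maass and G. Turán. How fast can a threshold gate learn? In *Computational Learning Theory and Natural Learning Systems*, 1994.
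23. E. Mayr and A. Subramanian. The complexity of circuit value and network stability. *JCSS*, 1992.
24. U. Rothblum. Characterization of stable matchings as extreme points of a polytope. *Mathematical Programming*, 1992.
25. L. Valiant. A theory of the learnable. *CACM*, 1984.
26. A. Daniely and G. Vardi. From local pseudorandom generators to hardness of learning. *COLT*, 2021.
27. G. Vardi. Hardness of learning juntas and decision trees from subexponential LWE. arXiv:2611.41514, 2026.
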